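\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{parskip}

\title{A Short Proof of Efficiency for Interactive Bilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\D}{\mathcal{D}}
\newcommand{\MC}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Mao, Paes Leme and Wang study a buyer and a seller who take turns sending verifiable signals before a price is posted. They prove that trade is efficient whenever the message complexity is finite. We give a short proof of this theorem that uses no outside result. The market segmentation theorem of Bergemann, Brooks and Morris is replaced by a single explicit signal, and the recursion on message complexity by one application of a Pareto comparison per round. The proof covers arbitrary type distributions and yields a sharper statement: if two extra rounds do not raise welfare, then trade is already efficient.
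\end{abstract}

\section{Introduction}

A seller who does not know her customer's value may post a price that he rejects, even though both could gain from trading. We look at how much of this loss survives when the two can first exchange verifiable information.

Take the two characters of Mao, Paes Leme and Wang \cite{MPW}: Sally, who sells, and Bob, who buys. Suppose that Bob knows Sally's cost, so that he can predict her price. If he would accept that price, he can tell her just that. If he would reject it, he has nothing to lose by showing her his exact value. The first message leaves the price where it was, and the second rescues every trade that would have been lost. So an inefficient conversation always leaves two useful things to say: Sally can name her cost, and Bob can answer in this way.

These two messages need not be the ones that self-interested speakers choose, and a longer conversation may go differently from its first message on. What has to be proved is that, in equilibrium, two extra rounds still produce some gain. We show that this takes only a few lines.

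\paragraph{The Model} In \cite{MPW} the agents alternately refine each other's beliefs for $t$ rounds, after which Sally posts a price. Each speaker sends the signal that serves him or her best among those that hurt neither agent. Equilibrium welfare $W^t$ is then nondecreasing in $t$, and the \emph{message complexity} is the first $t$ at which it reaches its limit.

\paragraph{Efficiency from Two Idle Rounds} The main theorem of \cite{MPW} says that if the message complexity is a finite number $t$, then $W^t$ equals the first-best welfare $W^*$. We prove that the weaker hypothesis $W^{t+2}=W^t$ is enough. An example shows that $W^{t+1}=W^t$ is not.

\paragraph{Techniques} The proof in \cite{MPW} has three parts. The case of complexity zero is derived from the theorem of Bergemann, Brooks and Morris \cite{BBM}, which gives Bob all the missing surplus by splitting his prior into posteriors that make Sally indifferent among prices. Next, the states that follow an equilibrium message are shown to have smaller complexity, by choosing a later horizon of the right parity and distinguishing which agent gains there. A minimal counterexample finishes the argument.

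We keep two ideas from that proof: letting Sally reveal her cost, and replaying an equilibrium message in a longer protocol. Two changes remove the rest. First, we never need Bob's best signal, only one that shows silence to be dominated. We may therefore give the missing surplus to \emph{Sally}, which the signal described above does without any segmentation theorem. Second, we always look exactly two rounds ahead. The induction then involves no limit payoffs, no choice of horizon and no cases according to who gains, and the same calculation handles the base case and the inductive step.

\paragraph{Related Work} The closest work is \cite{MPW}, which contains the model and the only earlier proof of the theorem that we know. Its signals have the commitment power of Bayesian persuasion (Kamenica and Gentzkow \cite{KG}) and are described by splittings of beliefs, as in Aumann and Maschler \cite{AM}. This commitment separates the model from the long cheap talk of Aumann and Hart \cite{AH} and from the impossibility theorem of Myerson and Satterthwaite \cite{MS}. Paes Leme et al.\ \cite{PSSZ} study a related model in which a designer chooses the conversation.

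The idea that priced-out buyers can disclose while the others pool is not ours. It belongs to the literature on one-sided disclosure to a monopolist. Ali, Lewis and Vasserman \cite{ALV} study equilibria in which high types pool and low types reveal themselves. Pram \cite{Pram} shows that disclosure permits a Pareto improvement exactly when types with gains from trade are excluded. Glode, Opp and Zhang \cite{GOZ} show that optimal verifiable disclosure leads to efficient trade. Our use of the idea is to show that this elementary signal suffices for the two-sided, many-round theorem.

\section{Bilateral Trade with Interactive Communication}

We recall the model of \cite{MPW}, writing the two payoffs as one vector. Inequalities between vectors are coordinatewise.

\subsection{Base game}

A \emph{state} is a pair $x=(\D_S,\D_B)$ of distributions on $\R_+$. Sally's cost $c\sim\D_S$ and Bob's value $v\sim\D_B$ are independent and private. We take $\E[v]$ to be finite.\footnote{Otherwise Bob's expected payoff is infinite at every price, and the theorem reads $\infty=\infty$.} Sally posts the lowest price $p\ge c$ that maximizes $(p-c)\Pr[v\ge p]$,\footnote{This price exists because the profit is upper semicontinuous and tends to $0$ as $p\to\infty$. Ties go to the lower price, as in \cite[Sections 3.1 and 3.5]{MPW}. Excluding prices below $c$ changes no payoff, since one of them is optimal only if $v<c$ almost surely.} and Bob buys if $v\ge p$. The payoffs and the first-best welfare are
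$$\pi^0(x)=\big(\pi^0_S(x),\pi^0_B(x)\big)=\E\big[(p-c,\;v-p)\cdot\one\{v\ge p\}\big],\qquad W^*(x)=\E\big[(v-c)^+\big].$$

\subsection{Communication protocol}

Periods count down, so period $1$ comes just before the price is posted. Bob speaks in odd periods and Sally in even ones. A \emph{refinement} at $x$ replaces the distribution of the speaker's type by a random posterior that averages to it, and leaves the other distribution alone. Any signal about the speaker's type defines one. We regard a refinement as a distribution $M$ over the next state $y$, and write $\E_M[f]$ for $\E_{y\sim M}[f(y)]$. Since $W^*$ is linear in each of the two distributions,
\begin{equation}\label{eq:linear}
\E_M[W^*]=W^*(x).
\end{equation}

\subsection{Solution concept}

In period $t\ge1$, a refinement $M$ at $x$ is \emph{voluntary} if $\E_M[\pi^{t-1}]\ge\pi^{t-1}(x)$. Among the voluntary refinements, the speaker maximizes his or her own coordinate of $\E_M[\pi^{t-1}]$ and, subject to that, the listener's coordinate. Calling the chosen refinement $m^t(x)$, the equilibrium payoffs satisfy
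\begin{equation}\label{eq:monotone}
\pi^t(x)=\E_{m^t(x)}[\pi^{t-1}]\ \ge\ \pi^{t-1}(x).
\end{equation}
As in \cite{MPW}, the equilibrium is taken as given: the maxima are attained and the payoffs are measurable.

\subsection{Message complexity}

Let $W^t=\pi^t_S+\pi^t_B$. By \eqref{eq:linear} and \eqref{eq:monotone} we have $0\le W^0\le W^1\le\cdots\le W^*$, so all the expectations below are finite. The \emph{message complexity} $\MC(x)$ is the least $t$ with $W^t(x)=\lim_{k\to\infty}W^k(x)$, or $\infty$ if there is none.

\section{Efficiency of Trade}

We begin with two examples, on which the proof does not depend.

\subsection{An example with a known cost}

Let Sally's cost be $0$, and let Bob's value be $1$, $4$ or $5$ with equal probability. Sally posts $4$, so
$$\pi^0=\left(\tfrac83,\tfrac13\right),\qquad W^0=3<W^*=\tfrac{10}{3}.$$
Now let Bob say only whether his value is $1$. If it is, Sally sells at $1$. If it is not, she still posts $4$. The payoffs become $(3,\frac13)$, which is efficient and costs Bob nothing. He has better signals, but this one is enough to show that he will not stay silent.

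\subsection{An example with an idle round}\label{sec:idle}

With an unknown cost, Bob may stay silent in an inefficient state. Take costs $\{0,2\}$ and values $\{3,6\}$, as in \cite[Section 3.2]{MPW}, but make both distributions uniform. If Sally assigns probability $r$ to the value $6$, then Bob's payoff is
$$\tfrac{3r}{2}\big(\one\{r\le\tfrac14\}+\one\{r\le\tfrac12\}\big)\ \le\ \tfrac54-r,$$
with equality only at the prior $r=\frac12$. The bound is affine in $r$, so any informative signal in period $1$ leaves Bob strictly worse off. Hence
$$W^1=W^0=\tfrac{13}{4}<W^*=\tfrac72.$$

\subsection{Two Idle Rounds Imply Efficient Trade}

\begin{theorem}[Main Theorem]\label{thm:main}
For every state $x$ and every $t\ge0$,
$$W^{t+2}(x)=W^t(x)\quad\Longrightarrow\quad W^t(x)=W^*(x).$$
In particular, if $\MC(x)=t<\infty$, then $\pi^t_S(x)+\pi^t_B(x)=W^*(x)$.
\end{theorem}

The second statement is the main theorem of \cite{MPW}. It follows from the first because $W^k(x)$ is constant for $k\ge\MC(x)$. For the first, we note that no refinement Pareto dominates the equilibrium one (Lemma~\ref{lem:pareto}), apply this to Bob's signal (Lemma~\ref{lem:known}), and then induct on $t$.

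\begin{lemma}\label{lem:pareto}
Let $t\ge1$, and let $M$ be any refinement at $x$ by the speaker of period $t$. If $\E_M[\pi^{t-1}]\ge\pi^t(x)$, then $\E_M[\pi^{t-1}]=\pi^t(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, $M$ is voluntary. If either coordinate of the inequality were strict, the speaker would prefer $M$ to $m^t(x)$.
\end{proof}

\begin{lemma}\label{lem:known}
Suppose that Sally has a single possible cost $c$ at $x$. If $\pi^1(x)=\pi^0(x)$, then $W^0(x)=W^*(x)$.
\end{lemma}

\begin{proof}
Let $p\ge c$ be Sally's price at $x$. Let $M$ be the refinement in which Bob says ``yes'' if $v\ge p$ and announces $v$ otherwise.

After ``yes'' Sally still posts $p$. Indeed, $p$ now sells for sure, so it beats every lower price, while the profits of all prices from $p$ upward are divided by the same number $\Pr[v\ge p]$. After an announcement of $v$, Sally earns $(v-c)^+$ and Bob earns $0$. So Bob's payoff is unchanged, and Sally gains $\E[(v-c)^+\one\{v<p\}]=W^*(x)-W^0(x)$. That is,
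$$\E_M[\pi^0]=\pi^0(x)+\big(W^*(x)-W^0(x),\,0\big)\ \ge\ \pi^0(x)=\pi^1(x).$$
By Lemma~\ref{lem:pareto}, equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We induct on $t$, for all states at once. By \eqref{eq:monotone}, the hypothesis says that $\pi^{t+2}(x)=\pi^t(x)$.

If $t\ge1$, let $M=m^t(x)$ and $s=t-1$. If $t=0$, let $M$ be Sally's announcement of her cost and let $s=0$. In both cases $M$ belongs to the speaker of period $t+2$, and $\E_M[\pi^s]=\pi^t(x)$. (For $t=0$ this holds because play in the base game does not depend on Bob's belief about the cost.) Since $\pi^{t+1}\ge\pi^s$ at every state,
$$\E_M[\pi^{t+1}]\ \ge\ \E_M[\pi^s]=\pi^t(x)=\pi^{t+2}(x).$$
By Lemma~\ref{lem:pareto} for period $t+2$, equality holds, so $\pi^{t+1}(y)=\pi^s(y)$ for $M$-almost every $y$. These states satisfy $W^s(y)=W^*(y)$, by the induction hypothesis if $t\ge1$ and by Lemma~\ref{lem:known} if $t=0$. Averaging and using \eqref{eq:linear},
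\[W^t(x)=\E_M[W^s]=\E_M[W^*]=W^*(x).\qedhere\]
\end{proof}

\subsection{Remarks on the Efficient Communication Conjecture}

Mao, Paes Leme and Wang conjecture that $\MC(x)$ is finite whenever both type spaces are finite. Theorem~\ref{thm:main} shows that welfare rises strictly every two rounds until it reaches $W^*$, and Section~\ref{sec:idle} shows that two cannot be replaced by one. The proof gives no lower bound on the size of these gains, and we do not settle the conjecture.

The speakers' objectives entered the proof only through Lemma~\ref{lem:pareto}. The theorem therefore holds for any rule that selects a Pareto undominated voluntary refinement in each period.

\end{document}
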